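\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand\A{\mathcal{A}}
\newcommand\B{\mathcal{B}}
\newcommand\C{\mathcal{C}}
\newcommand\KK{\mathbb{K}}
\newcommand\PP{\mathbb{P}}
\newcommand\pp{\mathfrak{p}}
\newcommand\mm{\mathfrak{m}}
\newcommand\wh[1]{\widehat{#1}}
\DeclareMathOperator\Der{Der}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\adj{adj}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{The free path problem for three hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\B\subset\A$ be free arrangements. Abe and Yamaguchi showed that one can
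pass from $\B$ to $\A$ through free arrangements, one hyperplane at a time, if
they differ by two hyperplanes, or by three hyperplanes in dimension $3$, and
that this fails for four hyperplanes. We settle the remaining case: for three
hyperplanes it fails in every dimension $\ell\geq4$. We determine the
obstruction completely, over any field. Although there need not be a path,
freeness is still transported by the intersection lattice: in any other
realization of the lattice of $\A$, the counterparts of $\A$ and $\B$ are both
free or both not free.
\end{abstract}

\maketitle

\section{Introduction}

Let $\B\subset\A$ be free arrangements in an $\ell$-dimensional vector space
over a field $\KK$, and let $k=|\A\setminus\B|$. A \emph{free path} between
$\B$ and $\A$ is a chain $\B=\A_0\subsetneq\A_1\subsetneq\dots\subsetneq\A_k=\A$
of free arrangements. Such chains, also called free filtrations \cite{AT16},
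are what Terao's Addition-Deletion Theorem produces. They underlie the notions
of inductive and recursive freeness.

In \cite{Mue17} M\"ucksch determined the subarrangements of the reflection
arrangement $\A(G_{31})$ which are joined to it by a free path, and deduced that
$\A(G_{31})$ is not recursively free. The general \emph{free path problem},
suggested by K\"uhne, asks when a free path exists. In \cite{AY23} Abe and
Yamaguchi proved that it always exists if $k=2$, and also if $k=\ell=3$, and
they gave an example without a free path for $k=4$ and $\ell=3$. This leaves
open the case $k=3$, $\ell\geq4$. We show that there the answer is negative.

\begin{theorem}\label{thm:example}
Suppose that $\operatorname{char}\KK\neq2$ and $\ell\geq4$. There are
inductively free arrangements $\B\subset\A$ in $\KK^\ell$ with
$|\A\setminus\B|=3$ such that no arrangement strictly between $\B$ and $\A$ is
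free.
\end{theorem}

Over $\mathbb{C}$ this completes the list of the pairs $(\ell,k)$ for which a
free path always exists (Corollary \ref{cor:list}).

Moreover, there is only one way in which a free path of length three can fail to
exist. Theorem \ref{thm:triple} gives a necessary and sufficient condition, over
any field. It is an addition-deletion theorem for three hyperplanes which have
to be added or deleted simultaneously, and it has the following consequence.

\begin{theorem}\label{thm:obstruction}
Let $\B\subset\A$ be free arrangements with $|\A\setminus\B|=3$ which are not
joined by a free path.
\begin{enumerate}
\item Some integer $e$ occurs at least three times in $\exp(\B)$, and $\exp(\A)$
is obtained by replacing $e,e,e$ with $e+1,e+1,e+1$.
\item There is an $X\in L(\A)$ of rank $4$ such that $\B_X$ and $\A_X$ are not
joined by a free path.
\end{enumerate}
\end{theorem}

The main motivation for the free path problem is Terao's conjecture that, over a
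fixed field, freeness depends only on the intersection lattice
\cite[Conj.~4.138]{OT92}. Very recently Tsujie \cite{Tsu26} disproved the
conjecture over $\mathbb{F}_{121}$; in characteristic $0$ it is open. Abe
\cite{Abe19,Abe18} proved that the deletion or addition of a single hyperplane
is governed by the lattice, so the property of being free in every realization
propagates along free paths. In this way Abe and Yamaguchi extended it to steps
of three hyperplanes when $\ell=3$. By Theorem \ref{thm:example} their argument
cannot work for $\ell\geq4$. The conclusion is nevertheless true.

\begin{theorem}\label{thm:transfer}
Let $\B\subset\A$ be free arrangements with $|\A\setminus\B|\leq3$. Let $\wh\A$
be an arrangement over any field with an isomorphism $L(\A)\cong L(\wh\A)$, and
let $\wh\B\subset\wh\A$ correspond to $\B$. Then $\wh\A$ is free if and only if
$\wh\B$ is free.
\end{theorem}

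By an example of Ziegler, the number $3$ cannot be replaced by $4$ in this
statement (Remark \ref{rem:sharp}).

Our argument has two ingredients in common with \cite{Mue17}. One
is a weighted count of the rank $2$ intersections on a hyperplane, which has to
be an exponent if the hyperplane can be added \cite[Lem.~2.13]{Mue17}. The other
is the condition that the pairwise intersections of the deleted hyperplanes lie
on remaining hyperplanes \cite[Lem.~3.9]{Mue17}. Here they appear in a situation
where the count falls short of the relevant exponent by one for all three
hyperplanes. The first ingredient then gives three ideals generated by linear
forms, and the second one allows us to glue these ideals. No computer
calculations are needed.

\section{Preliminaries}

Our general reference is \cite{OT92}.

\subsection{Arrangements and freeness}

An \emph{arrangement} $\A$ is a finite set of linear hyperplanes in
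$V=\KK^\ell$. For a hyperplane $H$ we fix $\alpha_H\in V^*$ with kernel $H$, and
we put $Q(\A)=\prod_{H\in\A}\alpha_H$. The elements of the intersection lattice
$L(\A)$ are called \emph{flats}; the rank of a flat is its codimension. For a
subspace $X$ let $\A_X=\{H\in\A\mid X\subseteq H\}$, and for a hyperplane $H$
let $\A^H=\{H\cap K\mid K\in\A,\ K\neq H\}$.

Let $S$ be the symmetric algebra of $V^*$, let $\mm$ be its maximal homogeneous
ideal, and let $\pp_X$ be the ideal of a subspace $X$. The module
\[
D(\A)=\{\theta\in\Der(S)\mid \theta(\alpha_H)\in\alpha_HS\text{ for all }H\in\A\}
\]
is reflexive, and it is graded by polynomial degree. If it is free, then $\A$ is
called \emph{free}, and the degrees of a homogeneous basis form the multiset
$\exp(\A)$. The nonzero exponents of a free arrangement are determined by its
lattice \cite[Thm.~4.137]{OT92}, and its localizations $\A_X$ are free
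\cite[Thm.~4.37]{OT92}.

For a prime $\pp$ of $S$ put $\A_\pp=\{H\in\A\mid\alpha_H\in\pp\}$. Then
$D(\A)_\pp=D(\A_\pp)_\pp$. If all hyperplanes of $\A$ contain $X$, then $D(\A)$
is the direct sum of $S^{\dim X}$ and the extension to $S$ of the module of the
induced arrangement in $V/X$. For $K\in\A$ the Euler derivation $\theta_E$ gives
a splitting
\begin{equation}\label{eq:euler}
D(\A)=S\theta_E\oplus\{\theta\in D(\A)\mid\theta(\alpha_K)=0\}.
\end{equation}
If $S=\KK[x,y]$ and $\ker(x)\in\A$, then a basis of $D(\A)$ is
\begin{equation}\label{eq:rank2}
\theta_E,\qquad (Q(\A)/x)\,\partial_y .
\end{equation}

\subsection{Addition and deletion}

\begin{theorem}[{\cite[Thms.~4.46, 4.51]{OT92}}]\label{thm:adddel}
Let $H\in\C$ and $\C'=\C\setminus\{H\}$. If two of the following hold, so does
the third:
\begin{enumerate}
\item $\C$ is free with exponents $e_1,\dots,e_{\ell-1},e_\ell$;
\item $\C'$ is free with exponents $e_1,\dots,e_{\ell-1},e_\ell-1$;
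\item $\C^H$ is free with exponents $e_1,\dots,e_{\ell-1}$.
\end{enumerate}
If $\C$ and $\C'$ are free, then all three hold for suitable $e_i$.
\end{theorem}

The \emph{inductively free} arrangements are those generated from the empty
arrangements by passing from (2) and (3) to (1). They include the supersolvable
arrangements \cite[Thm.~4.58]{OT92}.

\begin{theorem}[\cite{AY23}]\label{thm:AY}
Free arrangements $\B\subset\A$ in $\KK^\ell$ are joined by a free path if
$|\A\setminus\B|=2$, and also if $|\A\setminus\B|=\ell=3$.
\end{theorem}

We need the following bounds on local numbers of generators. A star denotes the
$S$-dual.

\begin{lemma}\label{lem:generators}
Let $\B\subseteq\A$ and $N=D(\B)/D(\A)$.
\begin{enumerate}
\item Let $X\in L(\A)$ have rank $2$. Then $N_{\pp_X}$ is cyclic if and only if
$\B_X\neq\emptyset$. In that case $(D(\A)^*/D(\B)^*)_{\pp_X}$ is cyclic too.
\item If $\B$ is free and $Y$ is a subspace of codimension $3$ with
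$\B_Y\neq\emptyset$, then $N_{\pp_Y}$ is generated by two elements.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may work with $\B_X\subseteq\A_X$ in $V/X$. If $\B_X\neq\emptyset$, then
in the bases \eqref{eq:rank2} the inclusion has the diagonal matrix with entries
$1$ and $Q(\A_X)/Q(\B_X)$. If $\B_X=\emptyset$, then all entries of its matrix
lie in $\pp_X$.

(2) In $V/Y$ the module $D(\B_Y)$ is free of rank $3$. By \eqref{eq:euler} it has
a basis containing $\theta_E$, and $\theta_E\in D(\A_Y)$.
\end{proof}

\subsection{The two ideals of a hyperplane}

Let $H\in\C$, $\C'=\C\setminus\{H\}$ and $\bar S=S/\alpha_HS$. The count used in
\cite[Lem.~2.13]{Mue17} is
\[
b=b(\C,H)=\sum_{X\in\C^H}(|\C'_X|-1)=|\C'|-|\C^H|.
\]
For each $X\in\C^H$ omit one hyperplane of $\C'_X$, and let $\beta$ be the
product of the forms $\alpha_K$ of the remaining $b$ hyperplanes of $\C'$. By
\cite[Prop.~4.41]{OT92} we have $\theta(\alpha_H)\in(\alpha_H,\beta)$ for all
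$\theta\in D(\C')$. Hence there is a map
\[
\varphi\colon D(\C')\to\bar S,\qquad \theta\mapsto\theta(\alpha_H)/\beta,
\]
which is homogeneous of degree $-b$ and has kernel $D(\C)$. We denote its image
by $I(\C,H)$. This map and its counterpart for logarithmic forms have been
studied by Abe \cite{Abe24} and by Abe and Denham \cite{AD22}. We prove what we
need about them. By convention the unit ideal has infinite height.

\begin{lemma}\label{lem:ideals}
There is a homogeneous map $\psi\colon D(\C)^*\to\bar S$ of degree $b+1$ with
kernel $D(\C')^*$ such that, with $J(\C,H)$ denoting its image, the following
hold.
\begin{enumerate}
\item $I(\C,H)$ and $J(\C,H)$ have height at least $2$ in $\bar S$.
\item If $\pp\ni\alpha_H$ is prime, then $I(\C,H)_\pp=I(\C_\pp,H)_\pp$. If all
hyperplanes of $\C$ contain $X$, then $I(\C,H)$ is extended from the
corresponding ideal for $V/X$. The same holds for $J$.
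\item If $\C'$ is free, then $\C$ is free if and only if $I(\C,H)=\bar S$. If $\C$
is free, then $\C'$ is free if and only if $J(\C,H)=\bar S$.
\item If $I(\C,H)$ or $J(\C,H)$ is the ideal of a subspace of $H$, then this
subspace is a flat of $\C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $I=I(\C,H)$, and let $\pp\ni\alpha_H$ be a prime of $S$ of height at most
$2$. If $\C'_\pp=\emptyset$, then $D(\C')_\pp$ contains a derivation with
$\theta(\alpha_H)=1$, and $\beta$ is a unit at $\pp$. Otherwise let $x=\alpha_K$
with $K\in\C'_\pp$, let $y=\alpha_H$ and $\theta=(Q(\C'_\pp)/x)\partial_y$. In
$\bar S_\pp$ both $\theta(\alpha_H)$ and $\beta$ are unit multiples of
$x^{|\C'_\pp|-1}$. In either case $I_\pp=\bar S_\pp$, which proves (1) for $I$.

Thus $\bar S/I$ has codimension at least $3$ over $S$, and
$\Ext^1_S(I,S)\cong\Ext^1_S(\bar S,S)\cong\bar S(1)$. Dualizing
$0\to D(\C)\to D(\C')\to I(-b)\to0$ gives the exact sequence
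\[
0\to D(\C')^*\to D(\C)^*\xrightarrow{\ \psi\ }\bar S(b+1)\to\Ext^1_S(D(\C'),S).
\]
The last module vanishes at the primes of height at most $2$, because $D(\C')$
is reflexive. This defines $\psi$ and proves (1) for $J$.

Two ideals of height at least $2$ in a factorial domain which are isomorphic as
modules are equal. Since $I\cong D(\C')/D(\C)$ and
$J(\C,H)\cong D(\C)^*/D(\C')^*$, this gives (2).

The kernel of a homogeneous surjection from a free $S$-module onto a nonzero
ideal of $\bar S$ is free if and only if the ideal has projective dimension $1$
over $S$. By the Auslander--Buchsbaum formula this means that the ideal is
principal. So (3) follows from (1) and reflexivity.

Finally, suppose that $I$ is the ideal of $Z\subseteq H$, and let $X\supseteq Z$
be the intersection of $\C_Z$. By (2), the ideal $I(\C_X,H)$ is proper. It is
homogeneous and extended from $V/X$, so it vanishes on $X$. By (2) again, $I$
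vanishes on $X$. Hence $Z=X$. The argument for $J$ is the same.
\end{proof}

\section{Proof of Theorem \ref{thm:example}}

It suffices to treat $\ell=4$; for larger $\ell$ take the product with the
coordinate hyperplanes of $\KK^{\ell-4}$. Let
\begin{align*}
Q(\B)&=x_1x_2(x_1-x_2)\cdot x_3x_4(x_3-x_4)\cdot(x_1-x_2-x_3+x_4),\\
Q(\A)&=Q(\B)\cdot(x_1-x_4)(x_2-x_4)(x_1-x_3).
\end{align*}
Let $K$ be the hyperplane of the last factor of $Q(\B)$, and let $H_1,H_2,H_3$ be
those of the last three factors of $Q(\A)$, in this order.

\begin{lemma}
If $\operatorname{char}\KK\neq2$, then $\B$ and $\A$ are inductively free, with
exponents $1,2,2,2$ and $1,3,3,3$ respectively.
\end{lemma}

\begin{proof}
On $K$ we use the coordinates $s=x_1$, $u=x_1-x_2=x_3-x_4$ and
$v=x_1-x_3=x_2-x_4$.

The arrangement $\B\setminus\{K\}$ is supersolvable with exponents $1,1,2,2$. The
restriction $\B^K$ is given by the forms $u$, $s$, $s-u$, $s-v$, $s-v-u$, and it
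is supersolvable with exponents $1,2,2$. So Theorem \ref{thm:adddel} gives the
claim for $\B$.

The arrangement $\A\setminus\{K\}$ is the essential graphic arrangement of the
complete graph on five vertices minus an edge. It is supersolvable with
exponents $1,2,3,3$. The restriction $\A^K$ is given by
\[
u,\quad v,\quad u+v,\quad s,\quad s-u,\quad s-u-v,\quad s-v.
\]
The first six forms define a braid arrangement with exponents $1,2,3$. Its
restriction to $s=v$ is given by $u,v,u+v,u-v$, and so has exponents $1,3$. Thus
$\A^K$ is inductively free with exponents $1,3,3$, and Theorem \ref{thm:adddel}
gives the claim for $\A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
The three restrictions of $\B$ are given by the following forms:
\[
\begin{array}{lllllll}
\B^{H_1}\colon& x_1,&x_2,&x_1-x_2,&x_3,&x_3-x_1,&2x_1-x_2-x_3,\\
\B^{H_2}\colon& x_1,&x_2,&x_1-x_2,&x_3,&x_3-x_2,&x_1-x_3,\\
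\B^{H_3}\colon& x_1,&x_2,&x_1-x_2,&x_4,&x_1-x_4,&x_4-x_2.
\end{array}
\]
Each has six hyperplanes. If $\B\cup\{H_i\}$ were free, then by Theorem
\ref{thm:adddel} the exponents of $\B^{H_i}$ would be three of the numbers
$1,2,2,2$. One of them is $1$ by \eqref{eq:euler}, so $\B^{H_i}$ would have five
hyperplanes. Hence no $\B\cup\{H_i\}$ is free. By Theorem \ref{thm:AY}, no
$\B\cup\{H_i,H_j\}$ is free either.
\end{proof}

\begin{remark}
The arrangement $\A$ consists of the hyperplanes of the positive roots of height
at most $3$ in the root system $D_4$. The central simple root is $x_1-x_4$, and
the other simple roots are $x_4$, $x_2-x_1$ and $x_3-x_1$. We do not know
whether Theorem \ref{thm:example} holds in characteristic $2$.
\end{remark}

\begin{corollary}\label{cor:list}
Let $\ell,k\geq1$. All pairs of free arrangements $\B\subset\A$ in
$\mathbb{C}^\ell$ with $|\A\setminus\B|=k$ are joined by a free path if and only
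if $\ell\leq2$, or $k\leq2$, or $k=\ell=3$.
\end{corollary}

\begin{proof}
For $\ell\leq2$ all arrangements are free. By Theorems \ref{thm:AY} and
\ref{thm:example}, and by taking products, it remains to give examples with
$\ell=3$ and $k\geq4$. Let $r=\max(3,\lceil k/3\rceil)$, and let $\A$ be the
reflection arrangement of $G(r,r,3)$. It has exponents $1,r+1,2r-2$, and
$|\A^H|=r+1$ for all $H\in\A$, see \cite[Sec.~6.4]{OT92}. So no hyperplane can be
deleted from $\A$ without destroying freeness. Now $0\leq3r-k\leq5$, and
$3r-k\leq2$ if $r>3$. Arrangements with at most three hyperplanes are free. For
$r=3$, the five hyperplanes through two triple points on a common hyperplane
form a supersolvable arrangement, and so do the three hyperplanes through a
triple point together with a fourth one. Thus $\A$ has a free subarrangement
with $3r-k$ hyperplanes.
\end{proof}

\section{Adding and deleting three hyperplanes}

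In this section $\KK$ is arbitrary and $\A=\B\,\dot\cup\,\{H_1,H_2,H_3\}$. We
write $\alpha_i=\alpha_{H_i}$ and $R_i=S/\alpha_iS$. We treat addition and
deletion at the same time, by placing ourselves in one of two settings.
\begin{itemize}
\item[(A)] $\B$ is free, $F=D(\B)$, $E=D(\A)$, and $\varphi_i\colon F\to R_i$ is
the map $\varphi$ of the pair $(\B\cup\{H_i\},H_i)$.
\item[(D)] $\A$ is free, $F=D(\A)^*$, $E=D(\B)^*$, and
$\varphi_i\colon F\to R_i$ is the map $\psi$ of the pair $(\A,H_i)$.
\end{itemize}
In both settings $F$ is free, and $I_i=\varphi_i(F)$ is an ideal of height at
least $2$ in $R_i$. For $\sigma\subseteq\{1,2,3\}$ we have
\begin{equation}\label{eq:kernels}
\bigcap_{i\in\sigma}\ker\varphi_i=
\begin{cases}
D(\B\cup\{H_i\mid i\in\sigma\})&\text{in (A)},\\
D(\A\setminus\{H_i\mid i\in\sigma\})^*&\text{in (D)}.
\end{cases}
\end{equation}
In (A) this is clear. In (D) the right side is reflexive, is contained in the
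left side, and agrees with it at all primes of height one. In particular
$E=\bigcap_i\ker\varphi_i$, and $E$ is free if and only if $\A$ and $\B$ are both
free.

\begin{theorem}\label{thm:triple}
In either setting the following are equivalent.
\begin{enumerate}
\item $\A$ and $\B$ are both free and are not joined by a free path.
\item Each $H_i\cap H_j$, $i\neq j$, lies in a hyperplane of $\B$. Moreover,
after renumbering, there are linearly independent $x,y,z,w\in V^*$ such that
$H_1,H_2,H_3$ are the kernels of $x,y,z$ and
\[
I_1=(w,y,z)R_1,\qquad I_2=(w,z)R_2,\qquad I_3=(w+x,y)R_3 .
\]
\end{enumerate}
In this case $F$ has a homogeneous basis $f_1,\dots,f_\ell$, with $f_1,f_2,f_3$
of equal degree, such that a basis of $E$ is given by $f_4,\dots,f_\ell$ and
\begin{equation}\label{eq:relations}
yf_1-(w+x)f_2,\qquad zf_1-wf_3,\qquad zf_2-yf_3 .
\end{equation}
\end{theorem}

We prove the two implications in turn.

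\subsection{The condition is sufficient}

Assume (2). By Lemma \ref{lem:generators}(1), $F/E$ is cyclic at the prime
$(\alpha_i,\alpha_j)$. Hence the reductions of $\varphi_i$ and $\varphi_j$ modulo
this prime are proportional over the fraction field of $S/(\alpha_i,\alpha_j)$.

Modulo $(x,y)$ both $\varphi_1$ and $\varphi_2$ have image $(w,z)$, so their
ratio is a nonzero constant. The same holds for $\varphi_1$ and $\varphi_3$
modulo $(x,z)$. We rescale $\varphi_2$ and $\varphi_3$ so that both constants are
$1$. In particular the three maps have the same degree. Modulo $(y,z)$ the
images of $\varphi_2$ and $\varphi_3$ are $(w)$ and $(w+x)$, so
$(w+x)\varphi_2\equiv\lambda w\varphi_3$ with $\lambda\in\KK^\times$. Modulo
$(x,y,z)$ the three maps are equal and nonzero, and therefore $\lambda=1$.

So $(\varphi_1,\varphi_2,\varphi_3)$ embeds $F/E$ into the module $P$ of all
$(a_1,a_2,a_3)\in I_1\oplus I_2\oplus I_3$ with
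\begin{gather*}
a_1\equiv a_2 \bmod (x,y),\qquad a_1\equiv a_3\bmod(x,z),\\
(w+x)a_2\equiv wa_3\bmod(y,z).
\end{gather*}
We claim that $P$ is generated by
\[
n_1=(w,w,w+x),\qquad n_2=(y,0,y),\qquad n_3=(z,z,0).
\]
Indeed, let $(a_1,a_2,a_3)\in P$. After subtracting a multiple of $n_1$ we have
$a_2\in zR_2$, and then the third congruence gives $a_3\in yR_3$. After
subtracting multiples of $n_3$ and $n_2$ we have $a_2=a_3=0$. Now the first two
congruences give $a_1\in yzR_1$, and $(yz,0,0)=zn_2$.

It follows that the projection $P\to I_1$ is bijective in degree one. Since
$\varphi_1$ maps onto $I_1$, the image of $F$ contains $n_1,n_2,n_3$. Thus
$F/E\cong P$. As the $n_i$ are minimal generators, there is a homogeneous basis
of $F$ with $f_i\mapsto n_i$ for $i\leq3$ and $f_i\in E$ for $i>3$.

The elements \eqref{eq:relations} lie in $E$, and their matrix with respect to
$f_1,f_2,f_3$ has determinant $-xyz$. Together with $f_4,\dots,f_\ell$ they
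generate a free module $E'\subseteq E$. The module $F/E'$ has length one at the
primes $(x),(y),(z)$ and vanishes at the other primes of height one. Its quotient
$F/E$ is nonzero at $(x),(y),(z)$. So $E'$ and $E$ agree at all primes of height
one, and since $E'$ is reflexive, $E=E'$.

Hence $\A$ and $\B$ are both free. No $I_i$ is the unit ideal, so by Lemma
\ref{lem:ideals}(3) there is no free path. This proves that (2) implies (1) and
the last assertion of Theorem \ref{thm:triple}.

\subsection{The condition is necessary}

Assume (1). By Theorem \ref{thm:AY} no arrangement strictly between $\B$ and $\A$
is free. So the modules \eqref{eq:kernels} with $|\sigma|=1,2$ are not free.

Choose homogeneous bases of $E$ and $F$ such that the inclusion has the matrix
$M\oplus\mathrm{Id}_{\ell-n}$, where $M$ is an $n\times n$ matrix with entries in
$\mm$. Its columns express basis elements of $E$ in terms of basis elements
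$f_1,\dots,f_n$ of $F$. By Saito's criterion \cite[Thm.~4.19]{OT92} we may assume
\[
\det M=\alpha_1\alpha_2\alpha_3 .
\]
Hence $1\leq n\leq3$, and $M$ has rank $n-1$ modulo $\alpha_i$. Let $v_i$ be the
row vector $(\varphi_i(f_1),\dots,\varphi_i(f_n))$. Its entries generate $I_i$, so
they have no common factor, and $v_iM=0$ over $R_i$. Let $u_i$ be a homogeneous
column vector over $R_i$, with entries without common factor, such that
$Mu_i=0$. Then the adjugate matrix satisfies
\begin{equation}\label{eq:adj}
\adj M\equiv g_i\,u_iv_i \bmod\alpha_i\qquad\text{for some }0\neq g_i\in R_i.
\end{equation}
This factorization is the usual tool for spaces of singular matrices, compare
\cite{EH88}.

\begin{lemma}\label{lem:linear}
We have $n=3$, and the entries of $M$ and of the $v_i$ are linear. For $i\neq j$
the matrix $M$ has rank $2$ modulo $(\alpha_i,\alpha_j)$, and $H_i\cap H_j$ lies
in a hyperplane of $\B$.
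\end{lemma}

\begin{proof}
No entry of $v_i$ is a nonzero constant, since otherwise $\ker\varphi_i$ would be
free by Lemma \ref{lem:ideals}(3). Suppose that an entry of $u_i$ is a nonzero
constant. Then some homogeneous basis of $E$ contains an element $\alpha_if$ with
$f\in F$. Let $\{i,j,k\}=\{1,2,3\}$. Replacing $\alpha_if$ with $f$ gives a free
submodule of $\ker\varphi_j\cap\ker\varphi_k$ whose determinant in $F$ is
$\alpha_j\alpha_k$. As above, the two modules agree at all primes of height one,
so they are equal. This is a contradiction.

Thus all entries of $u_i$ and $v_i$ lie in $\mm R_i$. By \eqref{eq:adj} the entries
of $\adj M$ lie in $\mm^2+(\alpha_i)$ for each $i$, and hence in $\mm^2$. This
excludes $n=1$. It also excludes $n=2$, where it would give $\det M\in\mm^4$.

So $n=3$. Let $e_1\leq e_2\leq e_3$ be the degrees of $f_1,f_2,f_3$. Since
$\det M$ is cubic, we can order the columns so that the diagonal entries are
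nonzero and linear. Then the entry $m_{pq}$ has degree $e_q+1-e_p$, so it is zero
if $e_p>e_q$. If $e_1<e_2$, the first column has the single nonzero entry
$m_{11}$. This entry is a multiple of some $\alpha_i$, and then $u_i$ is constant.
If $e_2<e_3$, the last row has the single nonzero entry $m_{33}$, and then some
$v_i$ is constant. Therefore $e_1=e_2=e_3$ and $M$ is linear.

Now $\adj M$ is quadratic, so $u_i$ and $v_i$ are linear and $g_i$ is constant.
Neither $u_i$ nor $v_i$ is divisible by $\alpha_j$. Hence $\adj M$ is nonzero
modulo $(\alpha_i,\alpha_j)$, and $M$ has rank $2$ there. The module
$D(\B)/D(\A)$ is presented by $M$ or by its transpose, so the last claim follows
from Lemma \ref{lem:generators}(1).
\end{proof}

From now on we regard $M$ as a linear map from $V$ to the $3\times3$ matrices, and
$v_i$ as a linear map from $H_i$ to the row vectors $\KK^3$. Since its entries
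have no common factor, the linear map $v_i$ has rank at least $2$. On
$H_i\cap H_j$ both $v_i$ and $v_j$ are nonzero and span the left kernel of $M$
over the function field. So there are two possibilities:
\begin{equation}\label{eq:dichotomy}
\parbox{0.82\textwidth}{on $H_i\cap H_j$, either $v_i$ and $v_j$ have rank at least
$2$ and are scalar multiples of each other, or $v_i=l_ic$ and $v_j=l_jc$ with
$0\neq c\in\KK^3$ and nonzero linear forms $l_i,l_j$.}
\end{equation}
Put $T=H_1\cap H_2\cap H_3$.

\begin{lemma}\label{lem:noglue}
\begin{enumerate}
\item No nonzero constant column vector is annihilated by $v_1$, $v_2$ and $v_3$.
\item The $v_i$ do not all vanish on a subspace $Y\subseteq T$ of codimension $3$
in $V$.
\item There is no linear map $v\colon V\to\KK^3$ whose restriction to each $H_i$
is a nonzero scalar multiple of $v_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $E=\bigcap_i\ker\varphi_i$, such a vector would lie in the $S$-span of
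the columns of $M$, whose entries are in $\mm$.

(2) Suppose that they do. Extend a basis of the linear forms in $\pp_Y$ by forms
$t_1,\dots,t_{\ell-3}$ to a basis of $V^*$. The $\alpha_i$ and $v_i$ do not involve
the $t_k$. So the coefficient of $t_k$ in any column of $M$ is annihilated by all
$v_i$, and it is zero by (1). Thus $M$ vanishes on $Y$, and $D(\B)/D(\A)$ needs
three generators at $\pp_Y$. But $\B_Y\neq\emptyset$ by Lemma \ref{lem:linear},
and this contradicts Lemma \ref{lem:generators}(2).

(3) The entries of $vM$ would be quadratic and divisible by
$\alpha_1\alpha_2\alpha_3$. Hence $vM=0$, and so $v=0$.
\end{proof}

\begin{lemma}\label{lem:independent}
The forms $\alpha_1,\alpha_2,\alpha_3$ are linearly independent.
\end{lemma}

\begin{proof}
Suppose that $T$ has codimension $2$. Choose $p_i\in H_i\setminus T$ with
$p_1+p_2+p_3=0$ and put $c_i=v_i(p_i)$. For $\xi\in T$, the coefficient of $s$ in
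the polynomial identity $v_i(\xi+sp_i)M(\xi+sp_i)=0$ gives
\begin{equation}\label{eq:firstorder}
c_iM(\xi)+v_i(\xi)M(p_i)=0 .
\end{equation}

In the first case of \eqref{eq:dichotomy} we rescale the $v_i$ so that they agree
on $T$. Summing \eqref{eq:firstorder} gives $(c_1+c_2+c_3)M|_T=0$. The left kernel
of $M|_T$ is spanned by $v_1|_T$, so it contains no nonzero constant vector. Thus
$c_1+c_2+c_3=0$. Hence the $v_i$ are the restrictions of one linear map on $V$,
contrary to Lemma \ref{lem:noglue}(3).

In the second case $v_i|_T=l_ic$ for all $i$, and $c$ spans the left kernel of
$M|_T$. Put $r_i=cM(p_i)$. Then $r_1+r_2+r_3=0$, and \eqref{eq:firstorder} reads
\[
c_iM|_T=-l_ir_i .
\]
As $v_i$ has rank at least $2$, we have $c_i\notin\KK c$, and so $r_i\neq0$. If the
$r_i$ were all proportional, then $cM=\lambda r_1$ for a linear form $\lambda$. This
form would divide $\det M$, so it would be a multiple of some $\alpha_j$, and then
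$r_j=0$. Hence $r_1+r_2+r_3=0$ is the only relation among the $r_i$, up to scalars.

Choose scalars $\mu_i$, not all zero, with $\sum\mu_ic_i\in\KK c$. Then
$\sum\mu_il_ir_i=0$, so $\mu_1l_1=\mu_2l_2=\mu_3l_3$. Therefore the $l_i$ are
proportional, and their common kernel contradicts Lemma \ref{lem:noglue}(2).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:triple}]
Suppose that on each $H_i\cap H_j$ the maps $v_i$ and $v_j$ are scalar multiples of
each other. By Lemmas \ref{lem:independent} and \ref{lem:noglue}(2) they are then
nonzero on $T$. Rescale them so that they agree on $T$. Then they agree on each
$H_i\cap H_j$, and they glue to a linear map on $V$, contrary to Lemma
\ref{lem:noglue}(3).

So, after renumbering, on $H_2\cap H_3$ we have $v_2=l_2c$ and $v_3=l_3c$, where
$l_2$ and $l_3$ are not proportional. Write $x,y,z$ for
$\alpha_1,\alpha_2,\alpha_3$, extend them to a system of coordinates, and regard
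$l_2,l_3$ as forms not involving $y$ and $z$. Then
\[
v_2=l_2c+zc'',\qquad v_3=l_3c+yc',\qquad\text{with }c',c''\notin\KK c .
\]

We claim that both $l_2$ and $l_3$ are nonzero on $T$. They are not both multiples
of $x$, so by symmetry we may assume that $l_3|_T\neq0$. Then $v_3$ has rank $2$ on
$H_1\cap H_3$, and by \eqref{eq:dichotomy} the image of $v_1|_T$ is $\KK c$. If
$l_2|_T=0$, then $v_2=zc''$ on $H_1\cap H_2$. By \eqref{eq:dichotomy} the map
$v_1|_T$ would then take values in $\KK c''$, which is impossible.

Consequently $v_2$ and $v_3$ have rank $2$ on $H_1\cap H_2$ and $H_1\cap H_3$
respectively. We rescale them so that they agree with $v_1$ there. Then
$l_2|_T=l_3|_T$, and $l_3-l_2$ is a nonzero multiple of $x$. Put $w=l_2$ and rescale
$x$ so that $l_3=w+x$. The forms $x,y,z,w$ are independent. Since $H_1\cap H_2$ and
$H_1\cap H_3$ span $H_1$, we obtain
\[
v_1=wc+yc'+zc'',\qquad v_2=wc+zc'',\qquad v_3=(w+x)c+yc'.
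\]
By Lemma \ref{lem:noglue}(1) the vectors $c,c',c''$ are linearly independent. So the
ideals $I_i$ are as stated in (2). The condition on the $H_i\cap H_j$ is part of
Lemma \ref{lem:linear}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
We apply Theorem \ref{thm:triple} in setting (A). Part (1) follows from
\eqref{eq:relations}. Let $X$ be the common kernel of $x,y,z,w$. It is the zero set
of $I_1$, so it is a flat by Lemma \ref{lem:ideals}(4). All three ideals $I_i$ vanish
on $X$. By Lemma \ref{lem:ideals}(2) and (3), no $\B_X\cup\{H_i\}$ is free.
\end{proof}

\section{Terao's conjecture}

To prove Theorem \ref{thm:transfer} we show that condition (2) of Theorem
\ref{thm:triple} passes to other realizations of the lattice. Induction on the
rank controls the ideals $I_i$ only up to saturation. The next lemma will show
that they are saturated.

\begin{lemma}\label{lem:count}
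Let $\KK$ be algebraically closed, and let $Z\subsetneq\PP^n$ be a linear subspace,
possibly empty. If forms $h_1,\dots,h_r$ of degree at least $2$ generate the ideal
sheaf of $Z$, then $r>n$.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_s$ be a basis of the linear forms vanishing on $Z$, and write
$h_i=\sum_kg_{ik}p_k$. Let $\Gamma\subseteq\PP^n\times\PP^{s-1}$ be the closure of
the graph of $(p_1:\dots:p_s)$; it has dimension $n$. The forms $\sum_kg_{ik}T_k$,
where the $T_k$ are the coordinates of $\PP^{s-1}$, are sections of the ample line
bundles $\mathcal{O}(\deg h_i-1,1)$. If $r\leq n$, they have a common zero
$(a,t)\in\Gamma$. If $a\notin Z$, then all $h_i$ vanish at $a$. If $a\in Z$, then the
matrix $(g_{ik}(a))$ has rank less than $s$. In both cases the $h_i$ do not generate
the ideal sheaf of $Z$ at $a$.
\end{proof}

We use a hat to denote images under a lattice isomorphism. For the unit ideal, the
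following proposition recovers the theorems of Abe \cite{Abe19,Abe18} that single
deletions and additions are combinatorial.

\begin{proposition}\label{prop:linear}
Let $\C$ and $\wh\C$ be arrangements, over arbitrary fields, with an isomorphism
$L(\C)\cong L(\wh\C)$, and let $H\in\C$. Assume one of the following:
\begin{enumerate}
\item[(a)] $\C\setminus\{H\}$ and $\wh\C\setminus\{\wh H\}$ are free,
$I=I(\C,H)$ and $\wh I=I(\wh\C,\wh H)$;
\item[(b)] $\C$ and $\wh\C$ are free, $I=J(\C,H)$ and $\wh I=J(\wh\C,\wh H)$.
\end{enumerate}
If $I$ is the unit ideal, then so is $\wh I$. If $I$ is the ideal of a flat
$X\subseteq H$, then $\wh I$ is the ideal of $\wh X$.
\end{proposition}

\begin{proof}
All constructions commute with field extension, so we may assume that both fields
are algebraically closed. By Lemma \ref{lem:ideals}(2) we may assume that both
arrangements are essential of rank $\ell$. We use induction on $\ell$. For
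$\ell\leq2$ both ideals are the unit ideal, by Lemma \ref{lem:ideals}(1).

Let $\ell\geq3$, and let $Y\subseteq H$ be a nonzero flat. The ideal attached to
$(\C_Y,H)$ is homogeneous and extended from $V/Y$, so it is determined by its
localization at $\pp_Y$. By Lemma \ref{lem:ideals}(2) it is the ideal of $X$ if $I$
is the ideal of $X$ and $Y\subseteq X$, and it is the unit ideal otherwise. By
induction the same holds for $(\wh\C_{\wh Y},\wh H)$. Using Lemma
\ref{lem:ideals}(2) once more, we see that the sheaf of $\wh I$ on
$\PP(\wh H)=\PP^{\ell-2}$ is the structure sheaf if $I$ is the unit ideal, and is
the ideal sheaf of $\PP(\wh X)$ otherwise.

Next we count generators. Let $1,e_1,\dots,e_{\ell-1}$ be the exponents of
$\C\setminus\{H\}$ in case (a), and those of $\C$ in case (b). Choose
$K\in\C\setminus\{H\}$ and a homogeneous basis adapted to \eqref{eq:euler}. In case
(a) the basis element $\theta_E$ lies in $\ker\varphi$. In case (b) its dual basis
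element is $\theta\mapsto\theta(\alpha_K)/\alpha_K$, which lies in $\ker\psi$. So $I$
is generated by $\ell-1$ forms, possibly zero, of degrees
\[
d_j=e_j-b\ \text{ in case (a)},\qquad d_j=b+1-e_j\ \text{ in case (b)},
\]
where $b=b(\C,H)$. These numbers are determined by the lattice. Hence $\wh I$ has
generators of the same degrees.

Suppose that $I$ is the unit ideal. Then some $d_j$ is zero. If $\wh I$ were proper,
it would be generated by at most $\ell-2$ forms of positive degree without a common
zero in $\PP^{\ell-2}$, which is impossible.

Now suppose that $I$ is the ideal of $X$, and let $c$ be the codimension of $X$ in
$H$. Then at least $c$ of the $d_j$ are equal to $1$. By the previous case, with the
roles reversed, $\wh I$ is proper. So it is contained in the ideal of $\wh X$. Let $m$
be the dimension of the space of linear forms in $\wh I$, and assume that $m<c$.
These forms define a subspace $\PP^{\ell-2-m}$ which contains $\PP(\wh X)$ properly.
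On it, the ideal sheaf of $\PP(\wh X)$ is generated by at most
$\ell-1-c\leq\ell-2-m$ forms of degree at least $2$. This contradicts Lemma
\ref{lem:count}. Therefore $m=c$, and $\wh I$ is the ideal of $\wh X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
The given isomorphism induces isomorphisms between the lattices of corresponding
subarrangements. Suppose first that there is a free path
$\B=\A_0\subsetneq\dots\subsetneq\A_k=\A$. By Lemma \ref{lem:ideals}(3) and
Proposition \ref{prop:linear}, the arrangement $\wh\A_i$ is free if and only if
$\wh\A_{i+1}$ is free, and we are done.

Otherwise $|\A\setminus\B|=3$ by Theorem \ref{thm:AY}. If $\wh\B$ is free we use
setting (A), and if $\wh\A$ is free we use setting (D), for both pairs of
arrangements. The pair $\B\subset\A$ satisfies condition (2) of Theorem
\ref{thm:triple}. By Lemma \ref{lem:ideals}(4), the ideals $I_1,I_2,I_3$ are those of
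flats $X,Y_2,Y_3$. The flat $X$ has rank $4$, and $T$, $Y_2$, $Y_3$ are three distinct
flats of rank $3$ lying between $X$ and $H_2\cap H_3$.

By Proposition \ref{prop:linear}, the corresponding ideals of the pair
$\wh\B\subset\wh\A$ are those of $\wh X,\wh Y_2,\wh Y_3$. These flats satisfy the same
incidence relations. So if $\hat x,\hat y,\hat z$ define
$\wh H_1,\wh H_2,\wh H_3$, we can choose $\hat w$ and rescale $\hat x$ such that
$\wh Y_2$ is defined by $\hat y,\hat z,\hat w$ and $\wh Y_3$ is defined by
$\hat y,\hat z,\hat w+\hat x$. Then $\wh X$ is defined by
$\hat x,\hat y,\hat z,\hat w$. Finally, each $\wh H_i\cap\wh H_j$ lies in a hyperplane
of $\wh\B$. Thus $\wh\B\subset\wh\A$ satisfies condition (2) of Theorem
\ref{thm:triple}, and both arrangements are free.
\end{proof}

Applying Theorem \ref{thm:transfer} repeatedly, we obtain the following.

\begin{corollary}
Let $\A_0\subset\A_1\subset\dots\subset\A_n$ be free arrangements over $\KK$ with
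$|\A_{i+1}\setminus\A_i|\leq3$ for all $i$. If every arrangement over $\KK$ with the
lattice of $\A_0$ is free, then so is every arrangement over $\KK$ with the lattice
of $\A_n$.
\end{corollary}

\begin{remark}\label{rem:sharp}
Theorem \ref{thm:transfer} is false for four hyperplanes. Let $\A$ be the complex
reflection arrangement of $G(3,3,3)$, which is free and has nine hyperplanes. Let
$\B$ consist of the five hyperplanes through two triple points on a common
hyperplane. Its lattice is supersolvable, so $\wh\B$ is always free. But $L(\A)$ has
a realization over $\mathbb{F}_3$ which is not free \cite[Ex.~4.1]{Zie90}. We do not
know whether the statement for four hyperplanes holds when $\A$ and $\wh\A$ are
defined over the same field.
\end{remark}

\end{document}
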